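\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{esint}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Uniformly-rotating vortex sheets near the circle: A short proof via ellipses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of G\'omez-Serrano, Park, Shi and Yao that non-circular, uniformly-rotating vortex sheets bifurcate from a circle with constant strength. The equation is evaluated in closed form on a family of elliptical sheets, and one application of the implicit function theorem corrects these to exact solutions.
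\end{abstract}

\maketitle

\section{Introduction}

Consider a planar ideal flow whose vorticity is the measure $\gamma(\theta,t)\,d\theta$ carried by a simple closed curve $z(\theta,t)$, $\theta\in\T=\R/2\pi\Z$. Such a flow is called a vortex sheet, and $\gamma$ is its strength. It evolves according to
\begin{equation}\label{evolution}
\partial_t z=BR(z,\gamma)+\alpha\,\partial_\theta z,\qquad \partial_t\gamma=\partial_\theta(\alpha\gamma),
\end{equation}
where the real function $\alpha$ only affects the parametrization and $BR$ is the Birkhoff--Rott integral
\[
BR(z,\gamma)(\theta):=\fint\frac{(z(\theta)-z(\eta))^\perp}{|z(\theta)-z(\eta)|^2}\,\gamma(\eta)\,d\eta .
\]
Here $\fint:=\frac1{2\pi}\int_{-\pi}^{\pi}$, and singular integrals are principal values.

The initial value problem for vortex sheets is locally solvable for analytic data \cite{SSBF} and ill-posed in Sobolev spaces \cite{CO}, while global weak solutions exist for vorticity of one sign \cite{Delort}. Sheets that rotate rigidly are among the few that are known to stay smooth forever. G\'omez-Serrano--Park--Shi--Yao \cite{GPSY} proved that a curve of such sheets, none of them circular, bifurcates from the unit circle with strength $2$ and angular velocity $1$. The purpose of this note is to give a simpler, self-contained proof of their theorem, which is contained in Theorem~\ref{main} below.

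\subsection{Steady vortex sheets}

The classical examples are the line and the circle with constant strength, and a rotating segment \cite{Batchelor}. Protas--Sakajo \cite{PS} found rotating configurations of several segments, and O'Neil \cite{ONeil} computed relative equilibria numerically. For positive strength and angular velocity $\Omega\le0$, the rigidity theorem of \cite{GPSYrigid} leaves only concentric circles.

Further closed sheets have been found since \cite{GPSY}. Cao--Qin--Zou \cite{CQZ1,CQZ2} and Cuba \cite{Cuba} obtained small ones near configurations of point vortices. Murgante--Roulley--Scrobogna \cite{MRS} bifurcated from the circle in the presence of surface tension, where the Crandall--Rabinowitz theorem \cite{CR} applies. For a single closed sheet without surface tension, the proof in \cite{GPSY} is the only one we know of.

\subsection{Main strategy}

The transversality condition of \cite{CR} fails in this problem. In \cite{GPSY} this is overcome, following Hmidi--Mateu \cite{HMdeg}, by a Lyapunov--Schmidt reduction and a quadratic expansion of the reduced equation. That route requires the Taylor coefficients of a singular integral functional up to third order, whose computation fills a long appendix.

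We replace the reduction and the expansion by an identity. A sheet rotates with angular velocity $1$ when a certain function $\Phi$ on it, defined in \eqref{defPhi}, is a real constant. Take the ellipse $z=e^{i\theta}+\lambda e^{-i\theta}$, let $j:=|z'|^2/(1+\lambda^2)$, and give the ellipse the strength $2(j+\sigma\lambda)$, with $\sigma\in\R$. We show in Lemma~\ref{ellipse} that
\begin{equation}\label{key}
\Phi=2\sigma\lambda+\frac{2\lambda^2}{1+\lambda^2}\Big(j+\frac{\sigma^2}{j}\Big).
\end{equation}
Since $j=1+O(\lambda)$, the non-constant part of $\Phi$ is $O(\lambda^3)$. It is $O(\lambda^4)$ precisely when $j+\sigma^2/j$ has a critical point at $j=1$, that is, when $\sigma=\pm1$. These two values give the two branches. The implicit function theorem then removes the error, and the only derivative of the functional that we compute is the first one, at the circle. We also work in a Wiener algebra, where the regularity of the functional follows from a geometric series.

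Several of the tools are borrowed. The formulation of the problem is that of \cite{GPSY}, and the parameter $\sigma$ is a version of the slope variable used in the last step of that paper. Dividing by the amplitude before applying the implicit function theorem goes back to \cite{CR}. Kirchhoff's ellipses are exact rotating vortex \emph{patches}, and they serve as base states in \cite{CCG,HMell}; our parametrization of them is the one in \cite{HMell}. Exponentially weighted Wiener algebras were applied to vortex sheets by Duchon--Robert \cite{DR}, and the analytic dependence of the Cauchy integral on the curve is used to avoid regularity estimates in \cite{HMW}. We have not found the identity \eqref{key}, or its use in this problem, in the literature.

\subsection{Organization of the paper}

Section~\ref{sec_eqns} contains the equations, the spaces and the statement of the theorem, and Section~\ref{sec_proof} contains the proof. Three elementary formulas for monomials are recorded in Appendix~\ref{appendix}.

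\section{The equations and the functional spaces}\label{sec_eqns}

We identify $\R^2$ with $\mathbb C$, so that $x^\perp=ix$, and we write
\[
w:=e^{i\theta},\qquad \zeta:=e^{i\eta},\qquad P_0f:=\fint f(\theta)\,d\theta .
\]
As in \cite{GPSY}, the angular velocity is normalized to be $1$. In the rotating frame, $BR$ is replaced by $BR-iz$ in \eqref{evolution}. The sheet is therefore steady in that frame when $BR-iz=-\alpha z'$ with $\alpha$ real and $\alpha\gamma$ constant. Set
\begin{equation}\label{defPhi}
W:=\overline{(BR-iz)}\,z'=\fint\frac{z'(\theta)\,\gamma(\eta)}{i(z(\theta)-z(\eta))}\,d\eta+i\bar z z',
\qquad \Phi(\gamma,z):=\frac{\gamma W}{|z'|^2}.
\end{equation}
For $\gamma>0$, the steady equations say exactly that $\Phi$ is a real constant.

In \cite{GPSY} the same equations are written in polar coordinates, with
\[
z=Rw,\qquad R=1+r,\qquad \gamma=b+g,\qquad P_0r=P_0g=0 .
\]
They read $\cF(b,g,r):=(\cF_1,(I-P_0)\tilde\cF_2)=(0,0)$, where, with $d:=|z(\theta)-z(\eta)|^2$,
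\begin{align*}
\cF_1&:=\fint\frac{\big(R'(\theta)\cos(\theta-\eta)-R(\theta)\sin(\theta-\eta)\big)R(\eta)-R(\theta)R'(\theta)}{d}\,\gamma(\eta)\,d\eta+RR',\\
\tilde\cF_2&:=\frac{\gamma}{R^2+R'^2}\bigg(\fint\frac{R(\theta)^2-\big(R'(\theta)\sin(\theta-\eta)+R(\theta)\cos(\theta-\eta)\big)R(\eta)}{d}\,\gamma(\eta)\,d\eta-R^2\bigg).
\end{align*}

\begin{lemma}\label{complex}
Let $z$ be a smooth, regular, simple closed curve, and let $\gamma$ be smooth and real.
\begin{itemize}
\item[(a)] If $z=Rw$ with $R>0$, then $\Phi=\tilde\cF_2+i\gamma\cF_1/|z'|^2$. In particular, $\cF=(0,0)$ whenever $\gamma>0$ and $\Phi$ is a real constant.
\item[(b)] If $\mu>0$ and $s$ is a smooth, orientation-preserving diffeomorphism of $\T$, then
\[
\Phi\big(\mu^2s'\,(\gamma\circ s),\ \mu\,(z\circ s)\big)=\mu^2\,\Phi(\gamma,z)\circ s .
\]
\end{itemize}
\end{lemma}

\begin{proof}
For (a), we have $z'=i(R-iR')w$. It remains to take real and imaginary parts in
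\[
\frac{z'(\theta)}{i(z(\theta)-z(\eta))}=\frac{\big(R(\theta)-iR'(\theta)\big)\big(R(\theta)-R(\eta)e^{i(\theta-\eta)}\big)}{d},
\qquad i\bar zz'=-R(R-iR').
\]
For (b), write $\Phi=\overline{(BR-iz)}\,\gamma/\overline{z'}$. Under the substitution, each of $BR-iz$ and $\gamma/\overline{z'}$ is composed with $s$ and multiplied by $\mu$. The change of variable does not affect the principal value, since $s$ maps an excluded interval of radius $\varepsilon$ to one that is symmetric up to $O(\varepsilon^2)$.
\end{proof}

For $c>0$ and $k\in\mathbb N$, the space $X^k_c$ of \cite{GPSY} consists of the real cosine series $f=\sum_{n\ge1}a_n\cos 2n\theta$ that are analytic in the strip $|\Im\theta|\le c$, with norm given by
\[
\|f\|_{X^k_c}^2:=\sum_\pm\int_{-\pi}^{\pi}|f(\theta\pm ic)|^2+|\partial^kf(\theta\pm ic)|^2\,d\theta .
\]
The proof takes place in smaller spaces. Let $\cB$ be the real Banach algebra of functions
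\[
K(\theta,\eta)=\sum_{m+l\ \mathrm{even}}K_{ml}\,w^m\zeta^l,\qquad K_{ml}\in\R,\qquad \|K\|:=\sum_{m,l}|K_{ml}|\,e^{2c(|m|+|l|)}<\infty,
\]
and let $\cA$ be the subalgebra of those that do not depend on $\eta$. The elements of $\cA$ have the form
\begin{equation}\label{formA}
f=p_0+\sum_{n\ge1}\big(p_n\cos2n\theta+iq_n\sin2n\theta\big),\qquad \|f\|=|p_0|+\sum_{n\ge1}\max(|p_n|,|q_n|)\,e^{4cn},
\end{equation}
with $p_n,q_n\in\R$. In particular $P_0f$ is real. We put $\cA_0:=\{f\in\cA:P_0f=0\}$ and
\[
\cX:=\{(\gamma,R):\ \gamma,R\in\cA\text{ are real-valued and } iR'\in\cA\},
\]
with norm $\|\gamma\|+\|R\|+\|iR'\|$. Every $f\in\cA$ is analytic in $|\Im\theta|<2c$. Since $|n|^ke^{c|n|}\le C_{k,c}\,e^{2c|n|}$,
\begin{equation}\label{embed}
\|f\|_{X^k_c}\le C'_{k,c}\|f\|\qquad\text{for all real-valued } f\in\cA_0\text{ and all } k .
\end{equation}

The following statement contains the main theorem of \cite{GPSY}, where $k\ge3$ and $c$ is small.

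\begin{theorem}\label{main}
Let $c>0$. There exist $\lambda_0>0$ and two curves $(b_\pm,g_\pm,r_\pm)(\lambda)$, $|\lambda|<\lambda_0$, of solutions of $\cF=(0,0)$, which are real-analytic with values in $\R\times X^k_c\times X^{k+1}_c$ for every $k\in\mathbb N$. They pass through $(2,0,0)$ at $\lambda=0$ and satisfy
\begin{equation}\label{asymptotics}
b_\pm=2\pm2\lambda+O(\lambda^2),\qquad r_\pm=\lambda\cos2\theta+O(\lambda^2).
\end{equation}
Moreover, $(g_\pm,r_\pm)\ne(0,0)$ for $0<|\lambda|<\lambda_0$.
\end{theorem}

\section{Proof of the Main Theorem}\label{sec_proof}

Define
\[
\Psi(\gamma,R):=(I-P_0)\,\Phi(\gamma,Rw).
\]
By Lemma~\ref{complex}(a), it suffices to find zeros of $\Psi$ near $(2,1)\in\cX$ with $P_0R=1$. We check that $\Psi$ is analytic, linearize it at the circle, and evaluate it on ellipses. The theorem follows from these three steps and the implicit function theorem.

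\subsection{Analyticity of the functional}

We use the two linear operators
\begin{equation}\label{defT}
T[K](\theta):=\fint\frac{w}{w-\zeta}\,K(\theta,\eta)\,d\eta,\qquad \Delta f(\theta,\eta):=\frac{f(\theta)-f(\eta)}{w-\zeta},
\end{equation}
whose action on monomials is given in Lemma~\ref{monomials}.

\begin{proposition}\label{analytic}
The map $\Psi$ is real-analytic from a neighborhood of $(2,1)$ in $\cX$ into $\cA_0$.
\end{proposition}

\begin{proof}
For $z=Rw$ we have $z(\theta)-z(\eta)=(w-\zeta)\Delta(Rw)$, $z'=i(R-iR')w$ and $i\bar zz'=-R(R-iR')$. Hence \eqref{defPhi} becomes
\begin{equation}\label{algebraic}
\Phi(\gamma,Rw)=\frac{\gamma}{R+iR'}\left(T\Big[\frac{\gamma(\eta)}{\Delta(Rw)}\Big]-R\right).
\end{equation}
The Fourier series of an element of $\cB$ converges in $C^1(\T^2)$, so $T$ may be applied term by term. By \eqref{Tmon}, $T$ is bounded from $\cB$ to $\cA$. By \eqref{Dmon}, for even $n$ the function $\Delta(w^{n+1})$ is a sum of $|n+1|$ monomials of $\cB$, each of norm $e^{2c|n|}$. Therefore
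\[
\|\Delta(Rw)\|\le\|R\|+\|iR'\| .
\]
Thus both denominators in \eqref{algebraic} are bounded linear functions of $R$, with values in a Banach algebra, and both equal $1$ at $R=1$. By the geometric series, their inverses are analytic near $R=1$. The remaining operations in \eqref{algebraic} are bounded linear maps and products.
\end{proof}

\subsection{The linearized operator}

Let $L:=D\Psi(2,1)$, and let $\cX_0\subset\cX$ be the closed subspace of pairs
\[
h=\Big(\sum_{n\ge1}g_n\cos2n\theta,\ \sum_{n\ge2}r_n\cos2n\theta\Big).
\]

\begin{lemma}\label{linear}
The map $(\tau,h)\mapsto\tau\cos2\theta+Lh$ is an isomorphism from $\R\times\cX_0$ onto $\cA_0$.
\end{lemma}

\begin{proof}
Since $T[2]=1$, the parenthesis in \eqref{algebraic} vanishes at $(2,1)$, while the factor in front of it equals $2$. For $h=(g,r)\in\cX_0$, formulas \eqref{Tmon} and \eqref{TDmon} give
\[
Lh=2(I-P_0)\Big(T[g(\eta)]-2T[\Delta(rw)]-r\Big)=-i\sum_{n\ge1}g_n\sin2n\theta+\sum_{n\ge2}4(n-1)r_n\cos2n\theta .
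\]
In the notation of \eqref{formA}, the inverse is $\tau=p_1$, $g_n=-q_n$, $r_n=p_n/(4n-4)$. It is bounded because the factor $1/(4n-4)$ makes up for the derivative in the norm of $\cX$.
\end{proof}

\subsection{Elliptical sheets}

For $|\lambda|<1$ and $\sigma\in\R$, set
\[
\kappa:=\frac{2\lambda}{1+\lambda^2},\qquad j:=1-\kappa\cos2\theta,\qquad z_e:=w+\lambda\bar w,\qquad \gamma_e:=2(j+\sigma\lambda).
\]
Note that $|z_e'|^2=|w-\lambda\bar w|^2=(1+\lambda^2)j$.

\begin{lemma}\label{ellipse}
The elliptical sheet $(\gamma_e,z_e)$ satisfies \eqref{key}. Equivalently, with a real constant $C=C(\lambda,\sigma)$,
\begin{equation}\label{residual}
\Phi(\gamma_e,z_e)=C+\lambda\kappa^2\Big(\frac{\sigma^2}{j}-1\Big)\cos2\theta .
\end{equation}
\end{lemma}

\begin{proof}
Taking the logarithmic derivative in $\theta$ of $z_e(\theta)-z_e(\eta)=(w-\zeta)\big(1-\frac{\lambda}{w\zeta}\big)$, we get
\[
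\frac{z_e'(\theta)}{i(z_e(\theta)-z_e(\eta))}=\frac{w}{w-\zeta}+\sum_{n\ge1}\Big(\frac{\lambda}{w\zeta}\Big)^n .
\]
Average this against $\gamma_e(\eta)=2+2\sigma\lambda-\kappa(\zeta^2+\zeta^{-2})$. The first term is evaluated by \eqref{Tmon}, and only $n=2$ survives in the sum. Since $i\bar z_ez_e'=\lambda^2-1-2i\lambda\sin2\theta$, we obtain
\[
W=\big(1+\sigma\lambda+i\kappa\sin2\theta\big)-\kappa\lambda^2e^{-2i\theta}+\big(\lambda^2-1-2i\lambda\sin2\theta\big)=\lambda(\sigma+\lambda j).
\]
The imaginary parts cancel because $\kappa(1+\lambda^2)=2\lambda$. Consequently
\[
\Phi(\gamma_e,z_e)=\frac{\kappa\,(j+\sigma\lambda)(\sigma+\lambda j)}{j}=2\sigma\lambda+\lambda\kappa\Big(j+\frac{\sigma^2}{j}\Big),
\]
which is \eqref{key}. Finally, $j+\sigma^2/j=1+\sigma^2+(1-j)(\sigma^2/j-1)$ and $1-j=\kappa\cos2\theta$, which gives \eqref{residual}.
\end{proof}

To place these sheets in $\cX$, we pass to polar coordinates and rescale to mean radius $1$.

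\begin{proposition}\label{polar}
For small $|\lambda|$ and $|\sigma|<2$ there are real-analytic maps $u(\lambda,\sigma)=(\gamma_{\lambda,\sigma},R_\lambda)\in\cX$ and $E(\lambda,\sigma)\in\cA_0$ such that
\begin{equation}\label{approx}
\Psi(u(\lambda,\sigma))=\lambda^3E(\lambda,\sigma),\qquad u(0,\sigma)=(2,1),\qquad E(0,\sigma)=4(\sigma^2-1)\cos2\theta,
\end{equation}
and
\begin{equation}\label{means}
P_0R_\lambda=1,\qquad R_\lambda=1+\lambda\cos2\theta+O(\lambda^2),\qquad P_0\gamma_{\lambda,\sigma}=2+2\sigma\lambda+O(\lambda^2).
\end{equation}
\end{proposition}

\begin{proof}
Define $\rho(\theta)$ and $s(\theta)$ by
\[
\rho:=|w-\lambda\bar w|^{-1}=(1+\lambda^2-2\lambda\cos2\theta)^{-1/2},\qquad e^{is}:=(w-\lambda\bar w)\rho .
\]
Then
\[
z_e\circ s=(1-\lambda^2)\rho\,w,\qquad s'=\Re\frac{w+\lambda\bar w}{w-\lambda\bar w}=(1-\lambda^2)\rho^2,\qquad \cos2s=\big((1+\lambda^2)\cos2\theta-2\lambda\big)\rho^2 .
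\]
As $s'>0$ and $w-\lambda\bar w$ winds once around the origin, $s$ is a diffeomorphism of $\T$. Put
\[
\mu:=\frac{1}{(1-\lambda^2)P_0\rho},\qquad R_\lambda:=\frac{\rho}{P_0\rho},\qquad \gamma_{\lambda,\sigma}:=2\mu^2s'\,(1-\kappa\cos2s+\sigma\lambda).
\]
Thus $R_\lambda w=\mu\,(z_e\circ s)$ and $\gamma_{\lambda,\sigma}=\mu^2s'\,(\gamma_e\circ s)$. By Lemma~\ref{complex}(b) and \eqref{residual}, $\Psi(u)=\lambda^3E$ with
\[
E:=\frac{4\mu^2}{(1+\lambda^2)^2}\,(I-P_0)\bigg[\Big(\frac{\sigma^2}{1-\kappa\cos2s}-1\Big)\cos2s\bigg].
\]
By the binomial series, $\rho=1+\lambda\cos2\theta+O(\lambda^2)$ is an analytic function of small $\lambda$ with values in $\cA$. Hence so are $s'$, $\cos2s$ and $i\rho'=-2\lambda\rho^3\,i\sin2\theta$, and it follows that $u$ and $E$ are analytic. At $\lambda=0$ we have $\rho=\mu=1$ and $s=\theta$, which completes \eqref{approx}. The expansion of $\rho$ gives $P_0\rho=1+O(\lambda^2)$ and $\mu=1+O(\lambda^2)$. Together with $P_0\gamma_{\lambda,\sigma}=\mu^2P_0\gamma_e=2\mu^2(1+\sigma\lambda)$, this gives \eqref{means}.
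\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We use the implicit function theorem in its analytic form \cite[Chapter 4]{BT}: if $G(\lambda,x)$ is a real-analytic map between Banach spaces near $(0,x_0)$, with $G(0,x_0)=0$ and $D_xG(0,x_0)$ an isomorphism, then there is a real-analytic curve $x(\lambda)$, defined for small $|\lambda|$, with $x(0)=x_0$ and $G(\lambda,x(\lambda))=0$.

\begin{proof}
We look for zeros of $\Psi$ of the form $u(\lambda,\sigma)+\lambda^3h$ with $h\in\cX_0$. By \eqref{approx},
\[
\Psi\big(u(\lambda,\sigma)+\lambda^3h\big)=\lambda^3G(\lambda,\sigma,h),\qquad
G:=E(\lambda,\sigma)+\int_0^1D\Psi\big(u(\lambda,\sigma)+t\lambda^3h\big)h\,dt .
\]
By Propositions~\ref{analytic} and~\ref{polar}, $G$ is real-analytic near $(0,\pm1,0)\in\R\times\R\times\cX_0$, with values in $\cA_0$, and
\[
G(0,\sigma,h)=4(\sigma^2-1)\cos2\theta+Lh .
\]
So $G$ vanishes at $(0,\pm1,0)$. Its derivative with respect to $(\sigma,h)$ at that point is
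\[
(\tau,h)\mapsto\pm8\tau\cos2\theta+Lh,
\]
which is an isomorphism by Lemma~\ref{linear}. We obtain analytic curves $\sigma_\pm(\lambda)$ and $h_\pm(\lambda)$, with $\sigma_\pm(0)=\pm1$ and $h_\pm(0)=0$, such that
\[
(\gamma_\pm,R_\pm):=u(\lambda,\sigma_\pm(\lambda))+\lambda^3h_\pm(\lambda)
\]
is a zero of $\Psi$. It equals $(2,1)$ at $\lambda=0$, so $\gamma_\pm$ and $R_\pm$ are positive for small $|\lambda|$. Also $P_0R_\pm=1$, by \eqref{means} and the definition of $\cX_0$.

Set $b_\pm:=P_0\gamma_\pm$, $g_\pm:=\gamma_\pm-b_\pm$ and $r_\pm:=R_\pm-1$. Lemma~\ref{complex}(a) gives $\cF(b_\pm,g_\pm,r_\pm)=(0,0)$. By \eqref{embed}, these curves are analytic in $\R\times X^k_c\times X^{k+1}_c$ for every $k$, and \eqref{asymptotics} follows from \eqref{means}. The coefficient of $\cos2\theta$ in $r_\pm$ is $\lambda+O(\lambda^2)$, so $r_\pm\ne0$ for $0<|\lambda|<\lambda_0$ if $\lambda_0$ is small enough.
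\end{proof}

Since $h_\pm(0)=0$, the proof also shows that these sheets lie within $O(\lambda^4)$ of the ellipses $R_\lambda w$. The slopes in \eqref{asymptotics} agree with the quadratic form $(b-2)^2-4t^2$ found in \cite{GPSY}, where $t$ is the coefficient of $\cos2\theta$ in $r$.

\appendix

\section{Basic integrals}\label{appendix}

\begin{lemma}\label{monomials}
Let $T$ and $\Delta$ be as in \eqref{defT}. For all $m,l,n\in\Z$,
\begin{align}
T[w^m\zeta^l]&=\begin{cases}\phantom{-}\frac12w^{m+l},& l\le0,\\[2pt] -\frac12w^{m+l},& l>0,\end{cases}\label{Tmon}\\
\Delta(w^{n+1})&=\begin{cases}\phantom{-}\sum_{l=0}^{n}w^{n-l}\zeta^l,& n\ge0,\\[2pt] -\sum_{l=n+1}^{-1}w^{n-l}\zeta^l,& n<0,\end{cases}\label{Dmon}\\
T[\Delta(w^{n+1})]&=\tfrac12(1-|n|)\,w^n .\label{TDmon}
\end{align}
\end{lemma}

\begin{proof}
We have $\frac{w}{w-\zeta}=\frac12-\frac i2\cot\frac{\theta-\eta}2$, and the periodic Hilbert transform satisfies $\fint\cot\frac{\theta-\eta}2\,\zeta^l\,d\eta=-i\operatorname{sgn}(l)\,w^l$. This gives \eqref{Tmon}. Formula \eqref{Dmon} is a finite geometric sum, and \eqref{TDmon} follows by applying \eqref{Tmon} to each of its terms.
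\end{proof}

\end{document}
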